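\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Hypo}[equation]{Hypothesis}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
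\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The limits of monomial linearisation for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monomial linearisation of a finite group is a bijective $1$-cocycle with values in a module. It is the basis of the orbit method for $p$-Sylow subgroups of finite classical groups, and the groups which have one are the involutive Yang--Baxter groups. For every prime $p$ we construct a $p$-group of nilpotency class three which has no monomial linearisation. These groups are metabelian, so both their class and their derived length are least possible. We also show that the $p$-Sylow subgroups of semisimple classical groups over $\Z/p^k$ have no monomial linearisation for large $k$. Finally we exhibit solvable groups which have none although all their Sylow subgroups do.
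\end{abstract}

\section{Introduction}

Kirillov's orbit method [\ref{Kir}] describes the irreducible unitary representations of a simply connected nilpotent Lie group by the orbits of the group on the dual of its Lie algebra. It depends on the exponential map, which is not available for finite $p$-groups of large class. For the unitriangular groups, Andr\'e [\ref{And}] and Yan [\ref{Yan}] worked with the map $u\mapsto u-1$ instead. Guo, Jedlitschky and Dipper [\ref{GJD}] found a substitute for the $p$-Sylow subgroups of the finite orthogonal and symplectic groups, $p$ odd. They used it to decompose the supercharacters of Andr\'e and Neto [\ref{AN}] into characters of orbit modules.

Both substitutes are bijective $1$-cocycles from the group to one of its modules. Jedlitschky observed that any such cocycle provides a monomial basis of the group algebra, indexed by the linear characters of the module [\ref{Jed}, \ref{DG}]. This is called monomial linearisation. The general construction makes no assumption on the prime or on the class, so one would like to know how far it reaches.

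The same question has a history of its own. A finite group has a bijective $1$-cocycle precisely if it is the multiplicative group of a brace in the sense of Rump [\ref{Rum1}]. Equivalently, it is the permutation group of a finite non-degenerate involutive set-theoretic solution of the Yang--Baxter equation [\ref{CJR}]. Such groups are called IYB groups. They are solvable by [\ref{ESS}], and Ced\'o, Jespers and del R\'io [\ref{CJR}] asked whether every finite solvable group is IYB. Finite nilpotent groups of class two are IYB [\ref{AW}]. Ced\'o, Jespers and Okni\'nski [\ref{CJO}] showed that a group of odd order and class three is a quotient of an IYB group of class three.

Following a suggestion of Rump [\ref{Rum2}], Bachiller [\ref{Bac}] answered the question negatively. For large primes $p$ he found groups of order $p^{10}$ and class nine which are not IYB. His proof uses the Lazard correspondence, a computer calculation, and one of the nilpotent Lie algebras without affine structure which Burde [\ref{Bur}] constructed after Benoist [\ref{Ben}]. To our knowledge this left open the cases of small primes, in particular $p=2$, of metabelian groups, and of groups of class three. The last case cannot be settled by reducing a Lie algebra of class three from characteristic zero in the same way, since all of these have affine structures by a theorem of Scheuneman [\ref{Sch}].

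In this paper we settle all three cases. Our main result \ref{main} states that \emph{for every prime $p$ there is a finite $p$-group of class three, hence metabelian, which has no monomial linearisation}. On the way we determine what happens to the method of [\ref{GJD}] when the finite field is replaced by $\Z/p^k$. Over a field of odd characteristic it applies to every Chevalley group (\ref{chevalley}). Over $\Z/p^k$ it applies to $GL_r$, but for large $k$ to no semisimple group (\ref{sylow}). We also show that the IYB property does not pass to direct factors (\ref{factor}), and that it does not pass from the Sylow subgroups to a solvable group (\ref{local}). For positive results in the latter direction see [\ref{Eis}, \ref{CO}].

We first take the logarithm of a monomial linearisation. For groups of bounded rank this gives a left symmetric product up to a bounded loss of $p$-adic precision. Correspondences of this kind are known when $p$ is large compared with the length of the group, see [\ref{Bac}, \ref{Smo}]. For the classical groups a limit argument then leads to Helmstetter's theorem [\ref{Hel}]. For class three the precision is too low for this, because the products involved may be unbounded. We therefore perturb the bracket of a $p$-adic division algebra so that the Jacobi identity fails just below the precision of the group. The Bianchi identity then excludes the unbounded products. Our arguments use compactness, and we do not obtain explicit bounds for the orders of the groups.

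\section{Monomial linearisation}

Throughout, $p$ is an arbitrary prime and groups act from the left. We begin with the definition and with the positive results needed to put our theorems in context.

\begin{Defn}
A {\bf monomial linearisation} of a finite group $G$ consists of a finite abelian group $V$, an action of $G$ on $V$ by automorphisms, and a bijection $f:G\to V$ with
\[
f(gh)=f(g)+gf(h)\qquad\text{for all } g,h\in G.
\]
\end{Defn}

\begin{Remark}\label{affine}
The functions $\chi\circ f$, for the complex linear characters $\chi$ of $V$, form a basis of the space of functions on $G$. The cocycle identity shows that left translation permutes them up to scalars.

The rule $g\star v=gv+f(g)$ defines a regular action of $G$ on $V$ by affine maps. Conversely every regular affine action gives a monomial linearisation, with $f(g)=g\star0$. We shall mostly use this description.

For a finite nilpotent ring $I$ the group $1+I$ has the monomial linearisation $g\mapsto g-1$. This covers the $p$-Sylow subgroups of $GL_r(\Z/p^k)$ for all $r$ and $k$.\hfill$\square$
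\end{Remark}

The following is known, see [\ref{AW}, \ref{CJR}, \ref{Eis}].

\begin{Lemma}\label{classtwo}
Let $Q$ be a finite nilpotent group of class at most two.
\begin{itemize}
\item[1)] $Q$ has a monomial linearisation.
\item[2)] If $|Q|$ is odd and $H$ has a monomial linearisation, then so does every semidirect product $Q\rtimes H$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $Q/Q'$ as a direct product of cyclic groups with generators $g_iQ'$. Define a bimultiplicative map $\beta:Q/Q'\times Q/Q'\to Q'$ by $\beta(g_i,g_j)=[g_i,g_j]$ for $i<j$, and $\beta(g_i,g_j)=1$ otherwise. Then $\beta(x,y)\beta(y,x)^{-1}=[x,y]$. Hence $x+y=xy\beta(x,y)^{-1}$ makes $Q$ an abelian group. Since $xy=x+y+\beta(x,y)$, left multiplication is a regular affine action on it.

If $|Q|$ is odd we may take $\beta(x,y)=[x,y]^{1/2}$ instead. Then $H$ acts on $(Q,+)$ by automorphisms, so $Q\rtimes H$ acts affinely. If $H$ acts regularly and affinely on $V$, the diagonal action of $Q\rtimes H$ on $(Q,+)\times V$ is regular.
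\end{proof}

\begin{Cor}\label{chevalley}
For $p$ odd, the $p$-Sylow subgroup of every finite Chevalley group of characteristic $p$ has a monomial linearisation.
\end{Cor}

\begin{proof}
Every irreducible root system has a simple root with coefficient at most two in the highest root. The corresponding unipotent radical has class at most two. Its complement is the $p$-Sylow subgroup of a Levi subgroup, so we may use \ref{classtwo} and induction on the rank.
\end{proof}

\section{Left symmetric products}

A bilinear product on a Lie algebra is called {\bf left symmetric} if
\[
xy-yx=[x,y]\qquad\text{and}\qquad x(yz)-y(xz)=[x,y]z.
\]
In this section we show that a monomial linearisation yields a product satisfying these identities approximately. The error is controlled uniformly over a family of groups. For uniform pro-$p$ groups we refer to [\ref{DDMS}].

\begin{Notation}
Fix positive integers $n$ and $s$, and a $\Z_p$-Lie subalgebra $\ff_0$ of some $\Mat_r(\Z_p)$. Put $\ff=p^2\ff_0$ and $F=\exp\ff$. Then $F$ is a uniform pro-$p$ group [\ref{DDMS}, 9.8]. In this section {\bf bounded} means bounded in terms of $p,n,s$ and $\ff$.
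\end{Notation}

\begin{Defn}\label{model}
A {\bf model} of a finite $p$-group $P$ consists of the following data.
\begin{itemize}
\item[1)] A free $\Z_p$-module $\Lambda$ of rank $n$, an alternating bilinear map $\{\,,\}:\Lambda\times\Lambda\to\Lambda$, and an integer $m\geq 1$, such that $\fL=\Lambda/p^m\Lambda$ is a Lie ring and $|P|\leq s|\fL|$.
\item[2)] Homomorphisms $\pi:\ff\to\fL$ and $\phi:F\to P$, both with images of index at most $s$, such that $\phi(\exp X)=1$ if and only if $\pi(X)=0$.
\end{itemize}
\end{Defn}

For the rest of this section $P$ has a model and acts regularly and affinely on $V$. The first step compares the orders of elements, an idea which also underlies [\ref{FCC}].

\begin{Lemma}\label{rank}
The minimal number $N$ of generators of $V$ is bounded.
\end{Lemma}

\begin{proof}
The group $F$ has at most $s$ orbits on $V/pV=\F_p^N$, and it acts through a $p$-subgroup of $GL_{N+1}(p)$. The elements of this subgroup have order less than $p(N+1)$. Since $F$ is a product of $\dim\ff$ procyclic groups [\ref{DDMS}, 4.9], we obtain $p^N\leq s\,(p(N+1))^{\dim\ff}$.
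\end{proof}

\begin{Lemma}\label{log}
There are a bounded integer $e_1$, a homomorphism of Lie rings $\rho:p^{e_1}\fL\to\End V$, and an injective additive map $\delta:p^{e_1}\fL\to V$ such that
\[
\rho(x)\delta(y)-\rho(y)\delta(x)=\delta(\{x,y\}).
\]
\end{Lemma}

\begin{proof}
Write $V=\Z_p^N/\Omega$, and let $\cE$ be the ring of matrices in $\Mat_N(\Z_p)$ preserving $\Omega$. It maps onto $\End V$. Let $H$ be the group of pairs consisting of an element $g\in F$ and an affine map
\[
y\mapsto(1+B)y+w,\qquad B\in p^2\cE,\quad w\in p^2\Z_p^N,
\]
which induces $\phi(g)$ on $V$. The projection of $H$ to $F$ contains the kernel of the natural homomorphism
\[
F\longrightarrow V/p^2V\rtimes(\End V/p^2\End V)^\times .
\]
By \ref{rank} this projection has bounded index.

Now $H$ is a closed subgroup of $1+p^2\Mat_{r+N+1}(\Z_p)$. So it is torsion free and has bounded rank. By [\ref{DDMS}, 3.10 and 4.5] it has a uniform normal subgroup $H_0$ of bounded index. For $g,h\in H_0$ the elements $(g^{p^j}h^{p^j})^{1/p^j}$ and $[g^{p^j},h^{p^j}]^{1/p^{2j}}$ lie in $H_0$. Their logarithms converge to the sum and the bracket of $\log g$ and $\log h$. Thus $\fh=\log H_0$ is a $\Z_p$-Lie algebra. Its projection to $\ff$ contains $p^{e_0}\ff$ for a bounded $e_0$.

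An element of $\fh$ is a triple $(X,A,v)$ with $X\in\ff$, $A\in p^2\cE$ and $v\in p^2\Z_p^N$. The affine part of its exponential is
\[
y\mapsto y+C(Ay+v),\qquad C=\sum_{j\geq0}\frac{A^j}{(j+1)!}\in1+p\cE .
\]
Here $C$ is a unit of $\cE$. So this map fixes $0\in V$ if and only if $v\in\Omega$. It is trivial on $V$ if and only if in addition $A\Z_p^N\subseteq\Omega$. As $P$ acts regularly, each of these two properties is equivalent to $\pi(X)=0$.

We may therefore define $\rho(\pi(X))$ and $\delta(\pi(X))$ to be the images of $A$ and $v$, and $\delta$ is injective. The required identities hold because $\fh$ is closed under sums and brackets. Finally $\pi(p^{e_0}\ff)$ contains $p^{e_1}\fL$ for a bounded $e_1$.
\end{proof}

\begin{Theorem}\label{product}
There are a bounded integer $e$ and a bilinear product on $\Q_p\otimes\Lambda$ such that for all $x,y,z\in\Lambda$
\[
xy\in p^{-e}\Lambda,\qquad xy-yx-\{x,y\}\in p^{m-e}\Lambda,\qquad x(yz)-y(xz)-\{x,y\}z\in p^{m-e}\Lambda .
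\]
\end{Theorem}

\begin{proof}
We may assume $m>e_1$, since otherwise the zero product will do. The image of $\delta$ has index at most $sp^{ne_1}$ in $V$. So it contains $p^{e_2}V$ for a bounded $e_2$. Put $e_3=e_1+e_2$.

The map $y\mapsto\delta(p^{e_1}y)$ identifies the image of $\delta$ with $\Lambda/p^{m-e_1}\Lambda$. This image is stable under $\rho(p^{e_3}x)=p^{e_2}\rho(p^{e_1}x)$ for $x\in\Lambda$. Lift the resulting action to a $\Z_p$-linear map $\rho':\Lambda\to\End\Lambda$. By \ref{log} we have, modulo $p^{m-e_1}$,
\[
[\rho'(x),\rho'(y)]\equiv p^{e_3}\rho'(\{x,y\}),\qquad
p^{e_2}\big(\rho'(x)y-\rho'(y)x\big)\equiv p^{e_2+e_3}\{x,y\}.
\]
Now take $xy=p^{-e_3}\rho'(x)y$ and $e=3e_3$.
\end{proof}

\begin{Remark}\label{equiv}
The maps $\rho$ and $\delta$ do not depend on the choice of lifts. Indeed, write the affine map of $V$ given by $\phi(\exp X)$ in matrix form as $1+p^2Y$. Then $\rho(\pi(X))$ and $\delta(\pi(X))$ are the entries of $\sum_{j\geq1}(-1)^{j-1}(p^{2j}/j)Y^j$. This sum does not depend on the choice of $Y$, since all its coefficients are divisible by $p^2$.

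Suppose now that $\iota$ acts compatibly by automorphisms on $\ff$, $\Lambda$, $P$ and $V$, with $\iota(g\star v)=\iota(g)\star\iota(v)$. Then $\rho$ and $\delta$ commute with $\iota$. Hence $\iota(xy)-\iota(x)\iota(y)\in p^{m-e}\Lambda$ for $x,y\in\Lambda$.\hfill$\square$
\end{Remark}

\section{$p$-Sylow subgroups of classical groups over $\Z/p^k$}

For congruence quotients the precision in \ref{product} tends to infinity while the bracket stays fixed. So we can pass to a limit and use the following case of Helmstetter's theorem [\ref{Hel}], see also [\ref{Seg}]. We write $L_x$ for left multiplication by $x$.

\begin{Lemma}\label{helm}
Let $\fg$ be a finite dimensional Lie algebra over $\Q_p$ with a left symmetric product. If $\tr L_x=\tr\ad x$ for all $x\in\fg$, then $\fg$ has no nonzero semisimple subalgebra.
\end{Lemma}

\begin{proof}
Let $r_x=L_x-\ad x$ be right multiplication by $x$, so that $\tr r_x=0$. Left symmetry gives $r_zr_x=r_{xz}+[r_z,L_x]$. Hence $\tr(r_z^{j+1}r_x)=\tr(r_z^jr_{xz})$ for $j\geq0$. By induction all these traces vanish, so every $r_z$ is nilpotent.

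The inclusion of a semisimple subalgebra $\mathfrak s$ in $\fg$ is a $1$-cocycle for the representation $L$. By Whitehead's lemma there is a $z$ with $x=L_xz=r_zx$ for all $x\in\mathfrak s$. Thus $\mathfrak s=0$.
\end{proof}

\begin{Theorem}\label{sylow}
Let $\cG$ be a smooth closed subgroup scheme of $GL_r$ over $\Z_p$, whose Lie algebra $\fg$ over $\Q_p$ is nonzero and semisimple. Let $K_k$ be the kernel of $\cG(\Z/p^k)\to\cG(\Z/p^2)$. For all large $k$, no $p$-subgroup of $\cG(\Z/p^k)$ containing $K_k$ has a monomial linearisation.

In particular this applies to the $p$-Sylow subgroups of $SL_r(\Z/p^k)$ and $Sp_{2r}(\Z/p^k)$ for $r\geq2$, and to those of $SO_r(\Z/p^k)$ for $r\geq3$ and $p$ odd.
\end{Theorem}

\begin{proof}
Let $\ff_0$ be the Lie algebra of $\cG$ over $\Z_p$. For $j\geq2$ the exponential maps $p^j\ff_0$ onto the $j$-th congruence subgroup of $\cG(\Z_p)$. So each of the groups in question has a model with $\Lambda=\ff$, $m=k-2$ and $s=|\cG(\Z/p^2)|$.

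Suppose that there are monomial linearisations for infinitely many $k$. The products of \ref{product} lie in a compact set, and any limit point is a left symmetric product on $\fg$. As $\fg$ is perfect, $\tr L_x=0=\tr\ad x$ for all $x$. This contradicts \ref{helm}.
\end{proof}

\begin{Cor}\label{factor}
For every prime $p$ there are a finite $p$-group $P$ and a cyclic $p$-group $C$ such that $P\times C$ has a monomial linearisation and $P$ has none.
\end{Cor}

\begin{proof}
Choose $r\geq2$ prime to $p$. The group $1+p^2\Mat_r(\Z/p^k)$ has a monomial linearisation by \ref{affine}. It is the direct product of its cyclic group of scalars and the subgroup $K_k$ of $SL_r(\Z/p^k)$.
\end{proof}

\begin{Theorem}\label{local}
Let $p$ be odd, let $P=1+p\Mat_2(\Z/p^k)$, and let $\iota$ be the inverse transpose automorphism of $P$. All Sylow subgroups of $P\rtimes\langle\iota\rangle$ have monomial linearisations. For large $k$ the group itself has none.
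\end{Theorem}

\begin{proof}
The first claim follows from \ref{affine} and \ref{classtwo}. Suppose that $P\rtimes\langle\iota\rangle$ acts regularly and affinely on an abelian group, and let $V$ be the quotient of that group by its subgroup of order two. Then $P$ acts regularly on $V$. Since $|V|$ is odd, $\iota$ has a fixed point on $V$, which we take as origin.

The group $P$ has a model with $\Lambda=\ff=p^2\Mat_2(\Z_p)$, $m=k-2$ and $s=p^4$. If the situation above occurs for infinitely many $k$, then \ref{product} and \ref{equiv} give in the limit a left symmetric product on $\mathfrak{gl}_2(\Q_p)$ which is invariant under $x\mapsto-x^t$. The linear form $\tr L_x$ vanishes on $\mathfrak{sl}_2$, and by invariance also on the scalars. This contradicts \ref{helm}.
\end{proof}

\section{Generic brackets}

The groups of the last section have large class. We now define the groups of class three. Their Lie rings will be reductions of algebras which just fail to be Lie algebras.

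\begin{Notation}
From now on $d=19$ and $n=d^2-1=360$. Let $D$ be a central division algebra of degree $d$ over $\Q_p$, with reduced trace $\trd$. Let $\fg$ be the Lie algebra of elements of reduced trace zero. It is a form of $\mathfrak{sl}_d$.

Since $d$ is prime, each $h\neq0$ in $\fg$ generates a maximal subfield of $D$. So its centraliser in $\fg$ is $\ft_h=\fg\cap\Q_p(h)$, of dimension $d-1$. Two such centralisers are equal or intersect trivially. The form $\trd(xy)$ is nondegenerate on $\fg$ and on each $\ft_h$.
\end{Notation}

\begin{Lemma}\label{division}
\quad
\begin{itemize}
\item[1)] Every proper Lie subalgebra of $\fg$ has dimension at most $d-1$.
\item[2)] Every nontrivial $\fg$-module of dimension $n$ over $\Q_p$ is isomorphic to the adjoint module.
\end{itemize}
\end{Lemma}

\begin{proof}
1) An abelian subalgebra lies in some $\ft_h$. A nonabelian subalgebra $\fh$ generates $D$ as an associative algebra, because $d$ is prime. Over $\bar\Q_p$ it is therefore an irreducible subalgebra of $\mathfrak{sl}_d$, and so it is semisimple.

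A Cartan subalgebra of $\fh$ lies in some $\ft_h$. Its weights on $\bar\Q_p^d$ are the restrictions of the $d$ embeddings of $\Q_p(h)$. The Galois group permutes these transitively, so one of its elements acts as a $d$-cycle. The $\Q$-span of the weights is thus a nonzero quotient of $\Q^d/\Q(1,\dots,1)$, which is an irreducible module for a $d$-cycle. Hence $\fh$ has rank $d-1$. An irreducible semisimple subalgebra of full rank in $\mathfrak{sl}_d$ is all of $\mathfrak{sl}_d$.

2) By Tits [\ref{Tits}], an irreducible $\fg$-module becomes over $\bar\Q_p$ a multiple of one irreducible $\mathfrak{sl}_d$-module. If the centre of $SL_d$ acts on the latter by $\zeta\mapsto\zeta^j$, the multiplicity is the index of $D^{\otimes j}$. If $d\nmid j$ this index is $d$, and the dimension is at least $d^2$. So the highest weight of a nontrivial constituent of our module lies in the root lattice. Then all $d^2-d$ roots are weights. Unless the highest weight is the highest root, its Weyl group orbit contributes at least $d$ further weights, which is too many.
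\end{proof}

For an alternating bilinear map $b_1:\fg\times\fg\to\fg$ we put
\begin{equation}\label{J}
J(x,y,z)=\sum_{\rm cyc}\big([b_1(x,y),z]+b_1([x,y],z)\big),
\end{equation}
the sum being over the cyclic permutations of $x,y,z$. For a subspace $K$ of $\fg$ we write $J(K)$ for the span of $J(K,K,K)$.

\begin{Lemma}\label{generic}
The map $b_1$ can be chosen such that
\begin{itemize}
\item[1)] $J(K)=\fg$ for every subspace $K$ of codimension at most $3(d-1)$;
\item[2)] $\ft_h+J(\ft_h)=\fg$ for every $h\neq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\eta=\trd(g\,\cdot)$ with $0\neq g\in\fg$, and let $K$ be a subspace with $K\cap\ft_g=0$. We first claim that $b_1\mapsto\eta\circ J|_{K^3}$ maps onto the space of alternating trilinear forms on $K$.

Suppose that $\eta([y,z])=0$ for all $y\in\ker\eta$. Then $[z,g]=\lambda g$ for a scalar $\lambda$. Since $\trd(g^{-1}[z,g])=0$ we have $\lambda=0$, so $z\in\ft_g$. Hence for every linear form $\alpha$ on $K$ there is a $y\in\ker\eta$ with $\eta([y,\cdot])|_K=\alpha$. For an alternating bilinear form $\omega$ and $b_1=\omega\otimes y$ we obtain $\eta\circ J=\omega\wedge\alpha$ on $K$. This proves the claim.

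If 1) fails, some $\eta\neq0$ vanishes on $J(K)$, where $\dim K=n-54=306$. The form $\eta$ and a basis of $K$ depend on $307\cdot360$ parameters. A complement of $K\cap\ft_g$ in $K$ has dimension at least $288$. So for given parameters the vanishing imposes at least $\binom{288}{3}>307\cdot360$ independent linear conditions on $b_1$.

If 2) fails, some $\eta\neq0$ vanishes on $\ft_h$ and on $J(\ft_h)$. Then $g\notin\ft_h$, so $\ft_g\cap\ft_h=0$, and we get $\binom{18}{3}=816$ independent linear conditions on $b_1$. The pair $(\eta,h)$ depends on $720$ parameters, and $\ft_h$ has the basis $h^j-\trd(h^j)/d$, $1\leq j<d$, which is polynomial in $h$.

In both cases consider the Zariski open set of parameters on which the rank of the linear system exceeds the number of parameters. The solutions $b_1$ over this set lie in a proper closed subvariety. We choose a $\Q_p$-point outside these two subvarieties.
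\end{proof}

\begin{Notation}
Fix $b_1$ as in \ref{generic}, and a lattice $\Lambda$ in $\fg$ closed under $[\,,]$ and $b_1$. For an integer $a\geq2$ put
\[
\eps=p^a,\qquad b(x,y)=[x,y]+\eps b_1(x,y),\qquad\{x,y\}=\eps b(x,y).
\]
The constants implied by $O(\cdot)$ are always independent of $a$. On $\Lambda$ we have
\begin{equation}\label{jac}
\cJ(x,y,z):=\sum_{\rm cyc}b(b(x,y),z)=\eps J(x,y,z)+O(\eps^2).
\end{equation}
Finally we define an operation on $\Lambda$ by
\[
x*y=x+y+\tfrac12\{x,y\}+\tfrac1{12}\big(\{x,\{x,y\}\}+\{y,\{y,x\}\}\big).
\]
It is polynomial with coefficients in $\Z_p$, so it passes to each quotient $\Lambda/p^m\Lambda$.
\end{Notation}

\begin{Lemma}\label{groups}
There is a constant $a_0\geq0$ such that, for all large $a$ and $m=3a-a_0$, the set $P_a=(\Lambda/p^m\Lambda,*)$ is a group of class at most three. The groups $P_a$ have models with the above $\Lambda$, $\{\,,\}$ and $m$, and with $\ff$ and $s$ independent of $a$.
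\end{Lemma}

\begin{proof}
Expand $(x*y)*z-x*(y*z)$ using only that $\{\,,\}$ is alternating. By the Campbell--Hausdorff formula the terms of degree at most three vanish in any Lie algebra. So they add up to a rational multiple of $\eps^2\cJ(x,y,z)=O(\eps^3)$. The terms of higher degree are $O(\eps^3)$ as well. This gives $a_0$. The identity is $0$ and the inverse of $x$ is $-x$.

The subgroups $p^j\Lambda/p^m\Lambda$ are normal. As $x*y-y*x=\{x,y\}$, the commutator of the $j$-th of them with $P_a$ lies in the $(j+a)$-th. So $P_a$ has class at most three.

By (\ref{jac}), $\fL=\Lambda/p^m\Lambda$ is a Lie ring of class at most three. Let $\ff_0$ be the free nilpotent $\Z_p$-Lie algebra of class three on $n$ generators. It acts faithfully on the free associative algebra truncated above degree three. Choose a surjection $\ff_0\to\fL$ and let $\pi$ be its restriction to $\ff=p^2\ff_0$. The Campbell--Hausdorff formula shows that $\phi(\exp X)=\pi(X)$ defines a homomorphism $F\to P_a$. We may take $s=p^{2n}$.
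\end{proof}

\section{Limit modules}

In this section we examine what would follow if infinitely many of the $P_a$ had a monomial linearisation. The resulting products on $\fg$ need not be bounded. We shall replace $\Lambda$ by a larger lattice, on which they converge after rescaling.

Let $|\cdot|$ be the norm on $\fg$ with unit ball $\Lambda$. We use the same symbol for the associated norms of linear and multilinear maps. The following hypothesis is in force for the whole section.

\begin{Hypo}\label{hypo}
For each $a$ in an infinite set we are given a bilinear product $xy=L_xy$ on $\fg$. With $R(x,y)=[L_x,L_y]-L_{b(x,y)}$ it satisfies
\[
L_xy-L_yx=b(x,y),\qquad|L|=O(|\eps|^{-1}),\qquad|R|=O(|\eps|).
\]
\end{Hypo}

All limits are taken for $a\to\infty$, and we pass to subsequences whenever convenient. The Jacobi identity for the operators $L_x$ gives the Bianchi identity
\begin{equation}\label{bianchi}
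L_{\cJ(x,y,z)}=\sum_{\rm cyc}\big([L_z,R(x,y)]-R(b(x,y),z)\big).
\end{equation}

\begin{Defn}\label{gauge}
Let $\Lambda^2$ and $\Lambda^3$ be the $\Z_p$-spans of the products $xy$ and $x(yz)$ with $x,y,z\in\Lambda$. Let $t=p^{-j}$, where $j\geq0$ is least such that
\[
\Lambda^3\subseteq t^2\Lambda+t\Lambda^2 .
\]
We put $M=\Lambda+t^{-1}\Lambda^2$ and $\tau_x=t^{-1}L_x$. Then $\tau_xM\subseteq M$ for $x\in\Lambda$. We write $\|\cdot\|$ for the norm with unit ball $M$.
\end{Defn}

\begin{Notation}
Choose a basis $u_1,\dots,u_n$ of $\Lambda$ and powers $\gamma_i$ of $p$ such that
\[
M=\bigoplus_i\Z_p\gamma_iu_i,\qquad|\gamma_1|\geq\dots\geq|\gamma_n|\geq1.
\]
Let $c:\fg\to W=\Q_p^n$ be the coordinate map for the basis $\gamma_iu_i$. We have
\begin{equation}\label{norms}
\|x\|\leq|x|\leq|\gamma_1|\,\|x\|,\qquad|\gamma_1|=O(|\eps|^{-1}).
\end{equation}
In particular, for $x,y\in\Lambda$ the operators $R(x,y)$ are bounded with respect to $\|\cdot\|$.

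By compactness we may assume the following.
\begin{itemize}
\item[i)] Either $t$ is constant or $|t|\to\infty$.
\item[ii)] The $u_i$ converge. For some $\mu$ we have $|\gamma_i|\to\infty$ for $i\leq\mu$, while $\gamma_i$ is constant for $i>\mu$.
\item[iii)] The maps $c$, $c\tau_xc^{-1}$ and $cR(x,y)c^{-1}$ converge. We denote their limits by $\bar c$, $\bar\tau_x$ and $\bar R(x,y)$.
\end{itemize}
We call $W$ the {\bf limit module}. The subspace $T=\ker\bar c$ of $\fg$ has dimension $\mu$. For $\xi\in W^*$ we define a bilinear form on $\fg$ by
\[
Q_\xi(x,y)=\xi\bar\tau_x\bar c(y).
\]
The linear forms $\xi c$ on $\fg$ are bounded, and $|\xi c|\to0$ if $\xi\bar c=0$.
\end{Notation}

The lattice $M$ is generated by the vectors $x$ and $\tau_xy$, where $x,y$ run through a fixed basis of $\Lambda$. Generation of $\Z_p^n$ can be tested modulo $p$, so it is preserved in the limit. Hence
\begin{equation}\label{span}
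W\text{ is spanned by the vectors }\bar c(x)\text{ and }\bar\tau_x\bar c(y),\quad x,y\in\fg.
\end{equation}

The next two lemmas are the link between the limit module and the map $J$.

\begin{Lemma}\label{limit}
Let $\xi\in W^*$ with $|\xi c|/|t|\to0$, and let $u\in\Lambda$. Let $K$ be a subspace of $\fg$ with $Q_\xi(K,\fg)=0$. Suppose that each $z\in K$ is a limit of vectors $z_a$ with $|\xi c|\,|\tau_{z_a}u|\to0$. Then $Q_\xi(J(K),u)=0$.
\end{Lemma}

\begin{proof}
Put $S=R/\eps$, so that $|S|=O(1)$. Divide (\ref{bianchi}) by $\eps t$, evaluate at $u$, and apply $\xi c$. This gives
\[
\xi c\big(\tau_{\cJ(x,y,z)/\eps}u\big)=\sum_{\rm cyc}\Big(\xi c\big(\tau_zS(x,y)u\big)-\xi c\big(S(x,y)\tau_zu\big)-t^{-1}\xi c\big(S(b(x,y),z)u\big)\Big).
\]
Insert the given approximations of three elements $x,y,z\in K$. By (\ref{jac}) the left side tends to $Q_\xi(J(x,y,z),u)$. The first term on the right tends to zero because $S(x,y)u$ is bounded and $Q_\xi(K,\fg)=0$. The other two tend to zero by hypothesis.
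\end{proof}

\begin{Lemma}\label{Ku}
Let $u\in\Lambda$. After passing to a subsequence there is a subspace $K_u$ of codimension $\mu$ in $\fg$, each element of which is a limit of vectors $z_a$ with $|\tau_{z_a}u|=O(\|\tau_{z_a}u\|)$.
\end{Lemma}

\begin{proof}
For each $a$ choose a subspace of codimension $\mu$ consisting of vectors $z$ with $\tau_zu\in\sum_{i>\mu}\Q_pu_i$. On this last space the two norms are uniformly equivalent. Let $K_u$ be a limit point of the chosen subspaces in the Grassmannian.
\end{proof}

We first exclude the possibility that $t$ is unbounded. In that case the limit is commutative. The middle step of the proof is a version of the fact that commutative limits of left symmetric products satisfy the Hertling--Manin identity, compare [\ref{Dot}].

\begin{Lemma}\label{tbounded}
The case $|t|\to\infty$ does not occur.
\end{Lemma}

\begin{proof}
Suppose that it does. We have
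\begin{equation}\label{scaled}
\tau_xy-\tau_yx=t^{-1}b(x,y),\qquad[\tau_x,\tau_y]=t^{-1}\tau_{b(x,y)}+t^{-2}R(x,y).
\end{equation}
So the $\bar\tau_x$ commute, and every $Q_\xi$ is symmetric. Let $W'$ be the sum of the images of the $\bar\tau_x$.

\smallskip
\emph{Step 1: $W'\neq W$.} Since $\tr(\tau_x^j[\tau_x,\tau_y])=0$, equation (\ref{scaled}) gives
\[
\tr(\tau_x^j\tau_{b(x,y)})=-t^{-1}\tr(\tau_x^jR(x,y))\longrightarrow0\qquad(j\geq0).
\]
Triangularise the $\bar\tau_x$ simultaneously over $\bar\Q_p$, with diagonal entries $\chi_i(x)$. Then $\sum_i\chi_i(x)^j\chi_i([x,y])=0$ for all $j$. If $x$ separates the distinct linear forms among the $\chi_i$, the Vandermonde determinant shows that $\chi_i([x,y])=0$. Such $x$ span $\fg$, and $\fg$ is perfect. So all $\chi_i$ vanish. The $\bar\tau_x$ are therefore strictly triangular, and $W'\neq W$.

\smallskip
\emph{Step 2: $\bar c^{-1}(W')$ is a subalgebra of $\fg$.} Let $M'=\sum_{x\in\Lambda}\tau_xM$. For a word $\omega=(x_1,\dots,x_j)$ in elements of $\Lambda$ put
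\[
\langle\omega\rangle=\tau_{x_1}\cdots\tau_{x_{j-1}}x_j.
\]
Then $M'$ contains $\langle\omega\rangle$ for all $j\geq2$, and it is spanned by those with $j=2$ or $3$. Write $\equiv$ for congruence modulo $t^{-1}M'+O(t^{-2})M$. By (\ref{scaled}), for $3\leq j\leq6$ the class of $\langle\omega\rangle$ does not change when we permute the word.

Let $u,v\in\Lambda\cap M'$. Write $u=\sum\alpha_\omega\langle\omega\rangle$ and $v=\sum\beta_{\omega'}\langle\omega'\rangle$ with words of length two or three and coefficients in $\Z_p$. Then
\[
\tau_uv=\sum\beta_{\omega'}\langle u,\omega'\rangle\equiv\sum\beta_{\omega'}\langle\omega',u\rangle=\sum\alpha_\omega\beta_{\omega'}\langle\omega',\omega\rangle .
\]
In the same way $\tau_vu\equiv\sum\alpha_\omega\beta_{\omega'}\langle\omega,\omega'\rangle$. Thus $\tau_uv\equiv\tau_vu$, that is
\begin{equation}\label{closed}
b(u,v)\in M'+O(t^{-1})M .
\end{equation}

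Now let $\bar u,\bar v\in\bar c^{-1}(W')$. After scaling them by a power of $p$ we may assume that $\bar u\in\Lambda$ and $\bar c(\bar u)=\lim c(y)$ with $y\in M'$, and likewise for $\bar v$. Then $\|\bar u-y\|\to0$. Since $M=\Lambda+M'$, we can write $\bar u-y=\lambda+y'$ with $\lambda\in\Lambda$, $y'\in M'$ and $\lambda\to0$. So $u=\bar u-\lambda$ lies in $\Lambda\cap M'$ and tends to $\bar u$. Approximate $\bar v$ in the same way. Passing to the limit in (\ref{closed}) gives $\bar c([\bar u,\bar v])\in W'$, as claimed.

By (\ref{span}), $\bar c$ induces an isomorphism $\fg/\bar c^{-1}(W')\cong W/W'$. So the subalgebra is proper and has the same dimension as $W'$. It contains $T$. Hence \ref{division} yields
\[
\mu\leq\dim W'\leq d-1 .
\]

\emph{Step 3.} Since $|t|>1$ is minimal in \ref{gauge}, we have $\Lambda^3\not\subseteq p^2t^2M$. So not all of the vectors $\bar\tau_x\bar\tau_z\bar c(u)$ vanish. Choose $\xi_0\in W^*$ and $x\in\fg$ such that $\xi=\xi_0\bar\tau_x$ has $Q_\xi\neq0$. The form
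\[
Q_\xi(z,u)=\xi_0\bar\tau_z\big(\bar\tau_x\bar c(u)\big)
\]
has rank at most $\dim W'$. Fix $u\in\Lambda$ with $Q_\xi(\fg,u)\neq0$, and put
\[
K=\{z\in K_u\mid Q_\xi(z,\fg)=0,\ \bar\tau_z\bar c(u)=0\}.
\]
This subspace has codimension at most $3(d-1)$. For $z\in K$ the approximations of \ref{Ku} satisfy $\|\tau_{z_a}u\|\to0$, and hence $|\tau_{z_a}u|\to0$. So \ref{limit} applies and gives $Q_\xi(J(K),u)=0$. This contradicts part 1) of \ref{generic}.
\end{proof}

From now on $t$ is constant. We put $\sigma_x=t\bar\tau_x$. Passing to the limit in \ref{hypo} we obtain
\begin{equation}\label{cocycle}
\sigma_x\bar c(y)-\sigma_y\bar c(x)=\bar c([x,y]),\qquad[\sigma_x,\sigma_y]-\sigma_{[x,y]}=\bar R(x,y).
\end{equation}
So $T$ is a subalgebra. It is proper, since $\bar c\neq0$ by (\ref{span}). Thus again $\mu\leq d-1$.

\begin{Lemma}\label{highrank}
Let $0\neq\xi\in W^*$ with $\xi\bar c=0$. Then $Q_\xi$ is symmetric of rank greater than $2(d-1)$.
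\end{Lemma}

\begin{proof}
The form is symmetric by (\ref{cocycle}) and nonzero by (\ref{span}). Fix $u\in\Lambda$ with $Q_\xi(\fg,u)\neq0$, and let $K$ be the intersection of $K_u$ with the radical of $Q_\xi$. We have $|\xi c|\to0$, and the approximations of \ref{Ku} satisfy $|\tau_{z_a}u|=O(1)$. So $Q_\xi(J(K),u)=0$ by \ref{limit}. By part 1) of \ref{generic} the codimension of $K$ exceeds $3(d-1)$. As $\mu\leq d-1$, the claim follows.
\end{proof}

\begin{Lemma}\label{adjoint}
The map $\sigma$ is a representation of $\fg$, and $T=\ft_h$ for some $h\neq0$.
\end{Lemma}

\begin{proof}
Since $|R|\to0$, each $\bar R(x,y)$ vanishes on $\bar c(\fg)$. The Bianchi identity for $\sigma$ and the Lie bracket reads
\[
0=\sum_{\rm cyc}\big([\sigma_z,\bar R(x,y)]-\bar R([x,y],z)\big).
\]
Applying it to $\bar c(u)$ we find
\begin{equation}\label{three}
\bar R(x,y)\sigma_z\bar c(u)+\bar R(y,z)\sigma_x\bar c(u)+\bar R(z,x)\sigma_y\bar c(u)=0 .
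\end{equation}
Fix $x,y\in\fg$ and $\xi_0\in W^*$, and put $\xi=\xi_0\bar R(x,y)$. Then $\xi\bar c=0$. The vectors $u$ with $\sigma_x\bar c(u),\sigma_y\bar c(u)\in\bar c(\fg)$ form a subspace of codimension at most $2\mu\leq2(d-1)$. By (\ref{three}) they lie in the radical of $Q_\xi$. So $\xi=0$ by \ref{highrank}. This proves $\bar R=0$.

Now $\bar c$ is a nonzero $1$-cocycle for the representation $\sigma$. By Whitehead's lemma $\bar c(x)=\sigma_xw$ for some $w\in W$. In particular $W$ is nontrivial, so it is the adjoint module by \ref{division}. Thus $T$ is the centraliser of a nonzero element of $\fg$.
\end{proof}

\begin{Theorem}\label{noproduct}
Hypothesis \ref{hypo} cannot be satisfied.
\end{Theorem}

\begin{proof}
By \ref{adjoint} we have $\mu=d-1>0$. Let $\xi$ be the first coordinate on $W$. Then $|\xi c|=|\gamma_1|^{-1}\to0$ and $\xi\bar c=0$. By \ref{highrank} the form $Q_\xi$ is symmetric, and there is a $u\in\Lambda$ with $Q_\xi(\fg,u)\neq0$.

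Let $z\in T$. Then $Q_\xi(z,y)=\xi\bar\tau_y\bar c(z)=0$ for all $y$. Moreover $\|z\|\to0$ and $\tau_zu=\tau_uz+t^{-1}b(z,u)$. So (\ref{norms}) gives
\[
|\xi c|\,|\tau_zu|\leq\|z\|+O(|\gamma_1|^{-1})\longrightarrow0 .
\]
Hence \ref{limit} applies with $K=T$. The nonzero linear form $Q_\xi(\cdot,u)$ therefore vanishes on $T+J(T)$. Since $T=\ft_h$, this contradicts part 2) of \ref{generic}.
\end{proof}

\section{Groups of class three}

It remains to compare the precision which \ref{product} provides with the one required in \ref{hypo}.

\begin{Theorem}\label{main}
Let $p$ be any prime. For all large $a$ the finite $p$-group $P_a$ is metabelian of nilpotency class three and has no monomial linearisation. Equivalently, it is not the multiplicative group of a brace, that is, it is not an involutive Yang--Baxter group.
\end{Theorem}

\begin{proof}
Suppose that $P_a$ has a monomial linearisation for infinitely many $a$. By \ref{groups} we may apply \ref{product} with $m=3a-a_0$ and with $e$ independent of $a$. Divide the resulting product by $\eps$, and let $L'_x$ denote left multiplication for the new product. Then $|L'|=O(|\eps|^{-1})$. For $x,y\in\Lambda$ we have
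\[
\vartheta(x,y):=L'_xy-L'_yx-b(x,y)=O(\eps^2),\qquad[L'_x,L'_y]-L'_{b(x,y)}=O(\eps).
\]
Put $L_xy=L'_xy-\frac12\vartheta(x,y)$. Then $L_xy-L_yx=b(x,y)$, and the second expression above changes only by $O(\eps^2\cdot\eps^{-1})$. So \ref{hypo} is satisfied, contrary to \ref{noproduct}.

By \ref{groups} the class of $P_a$ is at most three, so $P_a$ is metabelian. By \ref{classtwo} the class is exactly three.
\end{proof}

Together with \ref{classtwo} this determines the range in which the method always applies.

\begin{Cor}
Let $p$ be a prime and $j\geq1$.
\begin{itemize}
\item[1)] All finite $p$-groups of class at most $j$ have a monomial linearisation if and only if $j\leq2$.
\item[2)] All finite $p$-groups of derived length at most $j$ have a monomial linearisation if and only if $j=1$.\hfill$\square$
\end{itemize}
\end{Cor}

\section*{References}
\begingroup\small
\renewcommand{\labelenumi}{[\arabic{enumi}]}
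\begin{enumerate}\setlength{\itemsep}{0pt}
\item\label{And} C. A. M. Andr\'e, Basic characters of the unitriangular group, \emph{J. Algebra} 175 (1995).
\item\label{AN} C. A. M. Andr\'e and A. M. Neto, Super-characters of finite unipotent groups of types $B_n$, $C_n$ and $D_n$, \emph{J. Algebra} 305 (2006).
\item\label{AW} J. C. Ault and J. F. Watters, Circle groups of nilpotent rings, \emph{Amer. Math. Monthly} 80 (1973).
\item\label{Bac} D. Bachiller, Counterexample to a conjecture about braces, \emph{J. Algebra} 453 (2016).
\item\label{Ben} Y. Benoist, Une nilvari\'et\'e non affine, \emph{J. Differential Geom.} 41 (1995).
\item\label{Bur} D. Burde, Affine structures on nilmanifolds, \emph{Internat. J. Math.} 7 (1996).
\item\label{CJR} F. Ced\'o, E. Jespers and \'A. del R\'io, Involutive Yang--Baxter groups, \emph{Trans. Amer. Math. Soc.} 362 (2010).
\item\label{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, Nilpotent groups of class three and braces, \emph{Publ. Mat.} 60 (2016).
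\item\label{CO} F. Ced\'o and J. Okni\'nski, New classes of IYB groups, preprint (2024).
\item\label{DG} R. Dipper and Q. Guo, $U_n(q)$ acting on flags and supercharacters, arXiv:1412.3376.
\item\label{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd edition, Cambridge University Press, 1999.
\item\label{Dot} V. Dotsenko, Algebraic structures of $F$-manifolds via pre-Lie algebras, \emph{Ann. Mat. Pura Appl.} 198 (2019).
\item\label{Eis} F. Eisele, On the IYB-property in some solvable groups, \emph{Arch. Math.} 101 (2013).
\item\label{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, \emph{Duke Math. J.} 100 (1999).
\item\label{FCC} S. C. Featherstonhaugh, A. Caranti and L. N. Childs, Abelian Hopf Galois structures on prime-power Galois field extensions, \emph{Trans. Amer. Math. Soc.} 364 (2012).
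\item\label{GJD} Q. Guo, M. Jedlitschky and R. Dipper, Orbit method for $p$-Sylow subgroups of finite classical groups, arXiv:1709.03238.
\item\label{Hel} J. Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, \emph{Ann. Inst. Fourier} 29 (1979).
\item\label{Jed} M. Jedlitschky, \emph{Decomposing Andr\'e--Neto supercharacters for Sylow $p$-subgroups of type $D$}, doctoral thesis, Universit\"at Stuttgart.
\item\label{Kir} A. A. Kirillov, \emph{Lectures on the orbit method}, American Mathematical Society, 2004.
\item\label{Rum1} W. Rump, Braces, radical rings, and the quantum Yang--Baxter equation, \emph{J. Algebra} 307 (2007).
\item\label{Rum2} W. Rump, The brace of a classical group, \emph{Note Mat.} 34 (2014).
\item\label{Sch} J. Scheuneman, Affine structures on three-step nilpotent Lie algebras, \emph{Proc. Amer. Math. Soc.} 46 (1974).
\item\label{Seg} D. Segal, The structure of complete left-symmetric algebras, \emph{Math. Ann.} 293 (1992).
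\item\label{Smo} A. Smoktunowicz, On the passage from finite braces to pre-Lie rings, \emph{Adv. Math.} 409 (2022).
\item\label{Tits} J. Tits, Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque, \emph{J. Reine Angew. Math.} 247 (1971).
\item\label{Yan} N. Yan, Representations of finite unipotent linear groups by the method of clusters, arXiv:1004.2674.
\end{enumerate}
\endgroup

\end{document}
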